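\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathrm{D}}

\title{Distinguishing Graphs in First Order Logic:\\
A Short Proof of the Bound $(n+3)/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pikhurko, Veith, and Verbitsky proved that any two non-isomorphic graphs
of order $n$ are distinguished by a first order sentence with quantifier
rank at most $(n+3)/2$ and at most one quantifier alternation.
We give a short self-contained proof of this theorem. The proof uses no
games, and it shows more: the sentence can be taken existential or
universal. For such sentences the known bound was $(n+5)/2$.

The same proof applies to digraphs and to all structures with relations
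of arity at most 2. Its main lemma also yields the dichotomy theorem
of the same authors on defining a single graph.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider first order sentences about finite graphs, written with an
adjacency symbol $E$ and equality. A sentence \emph{distinguishes} $G$
from $H$ if it holds in $G$ and fails in $H$. For non-isomorphic $G$ and
$H$, write $\D(G,H)$ for the least quantifier rank of such a sentence,
and $\D_a(G,H)$ for the least rank attainable with at most $a$ quantifier
alternations. Thus $\D(G,H)\le\D_1(G,H)\le\D_0(G,H)$.
The number of vertices of $G$, its \emph{order}, is always called $n$.

If $H$ also has order $n$, then writing out the adjacency table of $G$
gives $\D(G,H)\le n$. Pikhurko, Veith, and Verbitsky
\cite[Theorems 1.1 and 3.15]{PVV} showed that about half as many
quantifiers suffice, namely $\D_1(G,H)\le(n+3)/2$. They also gave pairs
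with $\D(G,H)\ge(n+1)/2$, so their bound is exact for even $n$.
By a separate argument they obtained $\D_0(G,H)\le(n+5)/2$
\cite[Theorem 5.1]{PVV}. We give one short proof of a statement that
contains both upper bounds.

\begin{theorem}\label{thm:main}
Any two non-isomorphic graphs $G$ and $H$ of order $n$ satisfy
\[
\D_0(G,H)\le(n+3)/2 .
\]
More precisely, some existential sentence of quantifier rank at most
$(n+3)/2$ holds in exactly one of them.
\end{theorem}

The proof runs as follows. A tuple of vertices colors the other vertices
by their adjacencies to it. Take a longest tuple that produces more
colors than it has entries. Then a vertex that shares its color with
another vertex cannot have both a neighbor and a non-neighbor in one
color class, so one further quantifier reveals its whole neighborhood.
We call this information its \emph{profile}. It remains to compare how
often each profile occurs in the two graphs. If the orders are equal and
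some multiplicity differs, then at least two differ, and one of the two
profiles is rare enough to be counted.

The method also applies when the order of $H$ is unrestricted.
A sentence \emph{defines} $G$ if it distinguishes $G$ from all graphs not
isomorphic to $G$, and $\D(G)$ and $\D_a(G)$ are the corresponding least
ranks. Two vertices are \emph{twins} if no third vertex is adjacent to
exactly one of them. This is an equivalence relation, and each of its
classes is \emph{homogeneous}, that is, a clique or an independent set.

\begin{theorem}\label{thm:def}
Let $T$ be a largest twin class of $G$ and $\sigma=|T|$.
\begin{enumerate}
\item $\D_0(G)\le(n+\sigma+4)/2$.
\item If $\sigma\le(n+1)/2$, then $\D_1(G)\le(n+5)/2$.
\item Suppose that $\sigma>(n+1)/2$. Put $\rho=\sigma+1$ if $T$ is an
inclusion-maximal homogeneous set, and $\rho=\sigma+2$ otherwise. Then
\[
\rho\le\D(G)\le\D_1(G)\le\max\{\rho,(n+5)/2\}.
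\]
\end{enumerate}
\end{theorem}

Items 2 and 3 are the dichotomy of \cite[Theorem 1.2]{PVV}.
Item 1 appears to be new. For twin-free graphs it gives the bound
$(n+5)/2$ with no alternation, which partly answers Question 3
of~\cite{PVV}.

\subsubsection*{Previous work}

Our starting point comes from \cite{PVV}. It consists of choosing a set
that produces more colors than it has vertices and observing what its
maximality forbids (Lemmas 3.6, 3.7, and 3.9 there). So does the idea
that equal orders force two unbalanced classes. The survey \cite{PV11}
presents the method for twin-free graphs, where no multiplicities have
to be compared, and \cite{PV05} extends it to higher arities.
A similar maximality argument is used for locating sets; see
\cite{GGM} and \cite[Claim 2.3]{BCFJM}. With counting quantifiers,
Kiefer and Neuen \cite{KN} showed that $n/4+o(n)$ variables suffice.
That result concerns a stronger logic and does not imply the bounds above.

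The proof in \cite{PVV} is a two-phase strategy for the Ehrenfeucht game.
It matches the color classes, extends a partial isomorphism over the
one-element classes, and matches the classes of a second partition.
It then checks the edges inside and between these classes, and counts in
two cases according to whether the partitions coincide.
The alternation-free bound requires another strategy, based on three
successive extremal choices, and digraphs require further claims.

Three changes remove most of this work.
\begin{itemize}
\item A profile records adjacency to all colors at once and is expressed
by a single formula. This replaces the extension step, the analysis of
homogeneous sets and pairs, and all use of twins.
\item One deletion argument replaces the two cases of the final count.
\item Choosing a tuple of maximal existential type makes the two graphs
interchangeable, so there are no alternations to keep track of.
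Maximal existential types are a standard device of model theory;
Lemma~\ref{lem:align} is a finite version of it.
\end{itemize}

\subsubsection*{Organization of the paper}

Section~\ref{s:prel} contains the definitions and two general lemmas on
existential formulas. Section~\ref{s:dist} proves Theorem~\ref{thm:main}.
These two sections rely on no outside result and on nothing that comes
later. Section~\ref{s:def} derives Theorem~\ref{thm:def},
Section~\ref{s:bin} treats binary structures, and Section~\ref{s:open}
states two questions.

\section{Preliminaries}\label{s:prel}

Graphs are finite and non-empty. We write $E(u,w)=1$ if $u$ and $w$ are
adjacent and $E(u,w)=0$ if not. Formulas are built from atomic formulas
and their negations by $\wedge,\vee,\exists,\forall$. The
\emph{(quantifier) rank} of a formula is the greatest length of a chain
of nested quantifiers, and its \emph{alternation number} is the greatest
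number of changes of quantifier along such a chain. A formula is
\emph{existential} if it contains no $\forall$.

Write $G\approx_r H$ if the same existential sentences of rank at most
$r$ hold in $G$ and in $H$. If this fails, then $\D_0(G,H)\le r$, as
witnessed by an existential sentence or its negation.
Similarly, for $s$-tuples $\bar a$ in $G$ and $\bar b$ in $H$, write
$(G,\bar a)\approx_k(H,\bar b)$ if they satisfy the same existential
formulas $\phi(x_1,\dots,x_s)$ of rank at most~$k$.

\begin{lemma}\label{lem:align}
Let $G\approx_{s+k}H$, and let $\phi(x_1,\dots,x_s)$ be an existential
formula of rank at most $k$ that is satisfiable in $G$. Then there are
tuples $\bar a$ in $G$ and $\bar b$ in $H$ that satisfy $\phi$ and have
$(G,\bar a)\approx_k(H,\bar b)$.
\end{lemma}

\begin{proof}
Let $\tau(\bar a)$ be the set of existential formulas of rank at most $k$
satisfied by $\bar a$. Among the finitely many tuples of the two graphs
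that satisfy $\phi$, choose $\bar a$ with $\tau(\bar a)$
inclusion-maximal. By symmetry we may assume that it lies in $G$.
Some $\bar b$ in $H$ has $\tau(\bar b)\supseteq\tau(\bar a)$.
Otherwise we could pick $\psi_{\bar b}\in\tau(\bar a)\setminus\tau(\bar b)$
for every $\bar b$, and $\exists\bar x\bigwedge_{\bar b}\psi_{\bar b}$
would hold in $G$ and fail in $H$. By maximality,
$\tau(\bar b)=\tau(\bar a)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $(G,\bar a)\approx_k(H,\bar b)$, and let $\psi(\bar x,y)$ be
existential of rank $q$. Then the numbers of vertices satisfying
$\psi(\bar a,y)$ in $G$ and $\psi(\bar b,y)$ in $H$ are either equal or
both at least $k-q$.
\end{lemma}

\begin{proof}
``At least $m$ vertices $y$ satisfy $\psi$'' is existential of rank $m+q$.
\end{proof}

\section{Distinguishing non-isomorphic graphs}\label{s:dist}

\subsection{Colors and profiles}

\begin{definition}
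Let $\bar a=(a_1,\dots,a_s)$ be a tuple of distinct vertices. The
\emph{color} of a vertex $v$ outside $\bar a$ is
$(E(v,a_1),\dots,E(v,a_s))$. Such a vertex is \emph{single} if no other
vertex has its color, and \emph{plural} otherwise. The tuple is
\emph{rich} if at least $s+1$ colors occur. The empty tuple is rich, and
$s(G)$ denotes the greatest length of a rich tuple in $G$.
\end{definition}

Clearly $n\ge2s(G)+1$. The statement ``$y$ lies outside $\bar x$ and has
color $c$'' is a quantifier-free formula, which we write as $\gamma_c(y)$.
Hence ``$\bar x$ is rich'' is an existential formula of rank~1.

\begin{lemma}\label{lem:split}
Let $\bar a$ be a rich $s$-tuple in a graph with no rich $(s+1)$-tuple.
Let $u$ be a plural vertex and $d$ a color that occurs. Then $E(u,w)$
takes exactly one value as $w\ne u$ ranges over the vertices of color~$d$.
\end{lemma}

\begin{proof}
As $u$ is plural, every color occurs on a vertex other than $u$, so there
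is at least one value. If there were two, appending $u$ to $\bar a$ would
split the color $d$ and lose no color, giving a rich $(s+1)$-tuple.
\end{proof}

\begin{definition}
Denote the value in Lemma~\ref{lem:split} by $e_u(d)$. The \emph{profile}
of a plural vertex $u$ of color $c$ is the pair $(c,e_u)$. The profile of
a single vertex is its color.
\end{definition}

\begin{lemma}\label{lem:main}
Let $s=s(G)$ and $k\ge2$, and let $H$ be a graph of any order with
$G\approx_{s+k}H$. Then there are rich $s$-tuples $\bar a$ in $G$ and
$\bar b$ in $H$ for which profiles are defined and the following hold.
\begin{enumerate}
\item Each color occurs equally often in $G$ and $H$, or at least $k$
times in both.
\item Each profile occurs equally often in $G$ and $H$, or at least $k-1$
times in both.
\item Any injection of one graph into the other that matches $\bar a$
with $\bar b$ and preserves profiles also preserves~$E$.
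\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:align} gives rich $s$-tuples with
$(G,\bar a)\approx_k(H,\bar b)$. The existence of a rich $(s+1)$-tuple is
an existential sentence of rank $s+2$. So $H$, like $G$, has no such
tuple, and profiles are defined in both graphs.

1) Apply Lemma~\ref{lem:count} to $\gamma_c$. Since $k\ge2$, it follows
that the same colors occur in both graphs, and the same colors occur
exactly once.

2) The profile of a single vertex thus occurs once in each graph.
By Lemma~\ref{lem:split}, the vertices with profile $(c,e)$ are, in
either graph, exactly those satisfying
\[
\gamma_c(y)\wedge\bigwedge_d\exists z\,
\bigl(z\ne y\wedge\gamma_d(z)\wedge E(y,z)=e(d)\bigr),
\]
where $d$ ranges over the colors that occur. Apply Lemma~\ref{lem:count}
with $q=1$.

3) Pairs inside $\bar a$ and $\bar b$ agree because
$(G,\bar a)\approx_0(H,\bar b)$, and pairs with one vertex in the tuple
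agree because colors are preserved. Let $u\ne w$ lie outside the tuple
and have colors $c$ and $d$. If one of them, say $u$, is plural, then
$E(u,w)=e_u(d)$ is determined by their profiles. If both are single, then
$E(u,w)=\varepsilon$ is equivalent to the formula
$\exists y\exists z\,(\gamma_c(y)\wedge\gamma_d(z)\wedge E(y,z)=\varepsilon)$,
on which the two graphs agree since $k\ge2$.
\end{proof}

\subsection{Counting profiles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\lfloor(n+3)/2\rfloor$, so that $2r\ge n+2$. We assume that $G$
and $H$ have order $n$ and $G\approx_rH$, and show that $G\cong H$.
Put $s=s(G)$ and $k=r-s$. From $n\ge2s+1$ we get $k\ge2$, so
Lemma~\ref{lem:main} applies. By its Item 3, it suffices to show that
each profile occurs equally often in the two graphs.

Suppose not. As the orders are equal, some profile $P$ is more frequent
in $G$ and some profile $Q$ is more frequent in $H$. By Item 2, each of
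them occurs at least $k-1$ times in both graphs. Hence $P$ occurs at
least $k$ times in $G$, and $Q$ at least $k$ times in $H$. By Item 1, the
color of $Q$ occurs at least $k$ times in $G$ as well.

Delete from $G$ any $k-1$ vertices of profile $P$ and any $k-1$ of
profile $Q$. No color disappears: a vertex of profile $P$ remains, and
the color of $Q$, if different from that of $P$, has lost only $k-1$ of
its vertices. Counting the tuple, the deleted vertices, and the colors,
we obtain
\[
n\ge s+2(k-1)+(s+1)=2r-1\ge n+1,
\]
a contradiction.
\end{proof}

\section{Defining a graph}\label{s:def}

Here we use two textbook facts; see \cite{EF}. First, there are only
finitely many inequivalent sentences of a given rank. Taking a
conjunction, we can therefore bound $\D_a(G)$ by bounding $\D_a(G,H)$ for
every $H\not\cong G$. Second, $\D(G,H)>r$ if Duplicator wins the
$r$-round Ehrenfeucht game on $G$ and $H$ \cite{Ehr}. In each round of
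this game Spoiler marks a vertex in either graph and Duplicator marks one
in the other; she wins if the marked pairs form a partial isomorphism.

Note that vertices with the same profile are twins, by
Lemma~\ref{lem:split}. Once Lemma~\ref{lem:main} has reduced the problem
to graphs that differ in the size of one twin class, the argument below
follows the ideas of \cite[Lemmas 4.2 and 4.4]{PVV}.

\begin{proof}[Proof of Theorem~\ref{thm:def}]
Let $s=s(G)$ and $H\not\cong G$.

\emph{Item 1.} Put $r=\lfloor(n+\sigma+4)/2\rfloor$ and $k=r-s\ge3$, and
suppose that $G\approx_rH$. By Lemma~\ref{lem:main}, some profile occurs
at least $k-1$ times in $G$. Thus $\sigma\ge k-1$. Deleting $k-2$ of
these vertices loses no color, so $n\ge2s+1+(k-2)$. Adding the two
inequalities gives $n+\sigma\ge2r-2$, which is false.

\emph{Upper bounds in Items 2 and 3.} Put $r=\lfloor(n+5)/2\rfloor$ and
$k=r-s\ge3$. We may assume that $G\approx_rH$ and apply
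Lemma~\ref{lem:main}. If two profiles occurred at least $k-1$ times in
$G$, we could delete $k-2$ vertices of each and get
$n\ge2s+1+2(k-2)=2r-3>n$. So exactly one profile has different
multiplicities in $G$ and $H$, and both are at least~2.

Let $F$ be the smaller of $G$ and $H$, and $F'$ the larger. By Item 3 of
the lemma, we may regard $F$ as an induced subgraph of $F'$ in such a way
that two distinct vertices $t_1,t_2$ of $F$ and all the extra vertices
are mutual twins in $F'$. Twins $u,v$ of $F$ remain twins in $F'$.
This is clear if $\{u,v\}=\{t_1,t_2\}$. Otherwise some $t_i$ differs from
both, and each extra vertex has the same adjacencies to $u$ and $v$ as
$t_i$. Hence $F'$ has the same twin classes as $F$, except that one
class, of size $m\ge2$ in $F$, has grown. In particular $m\le\sigma$.

Let $j$ be the number of twin classes of $F'$ with more than $m$
vertices. Then $F$ has $j-1$ such classes, and the sentence
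\begin{center}
``there are $j$ pairwise non-twin vertices,\\
each with at least $m$ twins other than itself''
\end{center}
distinguishes $F'$ from $F$. It has rank $j+m+1$ and alternation number 1.
If $j\ge2$, then $(j-2)(m-1)\ge0$ and $n\ge(j-1)(m+1)+m$ give
\[
j+m+1\le\frac{j(m+1)}2+2\le\frac{n+5}2 .
\]
If $j=1$, the rank is $m+2\le\sigma+2$. This proves Item 2, and it proves
the upper bound in Item 3 unless $m=\sigma$ and $\rho=\sigma+1$.

In that case $F=G$, the class that grew is $T$, and $T$ is a maximal
homogeneous set, say an independent one. Then $H$ has an independent set
of size $\sigma+1$, but $G$ has none. Indeed, since $\sigma>n/2$, such a
set would contain a vertex of $T$ and a vertex outside $T$, and the
latter could be added to $T$. Hence $\D_0(G,H)\le\sigma+1$.

\emph{Lower bound in Item 3.} Obtain $H$ from $G$ by enlarging the twin
class $T$ by one vertex $t$. Duplicator copies moves outside
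$T\cup\{t\}$, repeats her answers to repeated moves, and answers a new
vertex of $T$ or of $T\cup\{t\}$ with a new vertex of the other set.
This succeeds for $\sigma$ rounds. In round $\sigma+1$ it fails only if
the marked vertices of $G$ are exactly those of $T$ and Spoiler takes the
last vertex of $T\cup\{t\}$. If $T$ is not maximal, she then answers with
a vertex that extends $T$ to a larger homogeneous set.
Thus $\D(G,H)\ge\rho$.
\end{proof}

The exceptions to the bound $\D_1(G)\le(n+5)/2$ are therefore the graphs
in Item 3 with $\rho>(n+5)/2$, and for them $\D(G)=\D_1(G)=\rho$.
As noted in \cite{PVV}, sorting the rows of the adjacency matrices of $G$
and its complement finds the twin classes in time $O(n^2\log n)$. The
exceptions can thus be recognized, and $\rho$ computed, within that time.

\section{Digraphs and binary structures}\label{s:bin}

The next theorem strengthens \cite[Theorem 8.2]{PVV}, which allows one
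alternation, and answers the part of Question 4 in \cite{PVV} that
concerns digraphs.

\begin{theorem}
Let $G$ and $H$ be non-isomorphic $n$-element structures over a finite
vocabulary of unary and binary relation symbols. Then
$\D_0(G,H)\le(n+3)/2$.
\end{theorem}

\begin{proof}
Let $E(u,w)$ now be the list of truth values of $R(u,w)$ and $R(w,u)$
over all binary symbols $R$. Include in the color of $v$ the truth values
of all atomic formulas $U(v)$ and $R(v,v)$. There are still finitely many
colors and values of $E$, each described by a quantifier-free formula,
and $E(u,w)$ still determines $E(w,u)$. So the proofs in
Sections~\ref{s:prel} and~\ref{s:dist} apply word for word. The resulting
bijection also preserves unary relations and loops, because it preserves
colors and $(G,\bar a)\approx_0(H,\bar b)$.
\end{proof}

\section{Open questions}\label{s:open}

\begin{enumerate}
\item For odd $n$, is the largest value of $\D(G,H)$ over graphs of order
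$n$ equal to $(n+1)/2$ or to $(n+3)/2$? This is Question 1 of \cite{PVV},
and we do not settle it. The same can be asked about $\D_0(G,H)$.
\item Is there a notion of profile for relations of higher arity that
gives the bounds of \cite{PVV,PV05} without quantifier alternation?
\end{enumerate}

\end{document}
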